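\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\Pc{\mathcal P}
\def\Qc{\mathcal Q}
\def\Ec{\mathcal E}
\def\Lc{\mathcal L}
\def\one{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Examples}[Theorem]{Examples}

\begin{document}
\title{Age functions and $\delta$-vectors of a given volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\delta_0,\ldots,\delta_d)$ be the $\delta$-vector of an integral polytope and $V=\sum_i\delta_i$ its normalized volume. The possible $\delta$-vectors are known for $V\le5$. We classify them for $V=6$ and $V=7$. For every $V\ge2$ we show that they are described by finitely many linear inequalities and congruences in $d$ and the exponents of the $\delta$-polynomial. Inequalities alone suffice if and only if $V\le7$ or $V\in\{10,11,13,14,17,19\}$. All $\delta$-vectors of volume $V$ come from simplices if and only if $V\in\{2,3,4,6\}$.
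\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background for $\delta$-vectors}
The {\em $\delta$-polynomial} of an integral polytope $\Pc\subset\RR^d$ of dimension $d$ is
\[
\delta_\Pc(t)=\sum_{i=0}^d\delta_it^i=(1-t)^{d+1}\sum_{n\ge0}|n\Pc\cap\ZZ^d|\,t^n .
\]
Its coefficients form the {\em $\delta$-vector}, in which we omit final zeros. They are nonnegative integers \cite{Sta}, and their sum is the normalized volume $\vol(\Pc)$. One has $\delta_0=1$ and $\delta_1=|\Pc\cap\ZZ^d|-d-1$, so $\delta_1=0$ forces $\Pc$ to be a simplex. The number of interior integer points is $\delta_d$, so $\delta_d\le\delta_1$. For $d=4$ we also need Hibi's inequality $\delta_3\le\delta_2$ \cite{Hibi}. Taking a lattice pyramid does not change $\delta_\Pc(t)$.

We call $\Pc$ {\em spanning} if $(\Pc\cap\ZZ^d)\times\{1\}$ generates $\ZZ^{d+1}$. Hofscheier, Katth\"an and Nill proved the following.
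\begin{enumerate}
\item[(S1)] Up to unimodular equivalence and lattice pyramids, there are finitely many spanning polytopes of each volume \cite[Corollary 2.4]{HKN1}.
\item[(S2)] If $\Pc$ is spanning, then $\delta_1\le\delta_j$ for $1\le j<\deg\delta_\Pc(t)$ \cite[Corollary 1.6]{HKN2}.
\end{enumerate}

\subsection{Main results: characterization of $\delta$-vectors with $\sum_{i=0}^d\delta_i=V$}
For $V\ge2$, let $\Ec_V\subset\ZZ^V$ be the set of all $(i_1,\ldots,i_{V-1},d)$ with $1\le i_1\le\cdots\le i_{V-1}\le d$ such that $1+t^{i_1}+\cdots+t^{i_{V-1}}$ is the $\delta$-polynomial of an integral polytope of dimension $d$. The sets $\Ec_2$ and $\Ec_3$ were found in \cite{HHN}. Hibi, Higashitani and Li \cite[Theorem 5.1]{HHL} showed that $\Ec_4$ is given by
\[
i_3\le i_1+i_2,\quad i_1+i_3\le d+1,\quad 2i_2\le d+1,
\]
together with the condition that $2i_2\le i_1+i_3$ or $i_2+i_3\le d+1$. For $V\le4$ every possible $\delta$-vector belongs to a simplex, and for $V=5$ this fails \cite[Remark 5.3]{HHL}. Higashitani \cite{Hig1} then treated simplices of volume $5$ and $7$, and Tsuchiya \cite{Tsu} determined $\Ec_5$. In dimension at most $6$, polytopes of small volume were enumerated by computer in \cite{Bal}.

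We first settle the next two volumes in all dimensions.

\begin{Theorem}\label{six}
One has $(i_1,\ldots,i_5,d)\in\Ec_6$ if and only if the positive integers $i_1\le\cdots\le i_5$ have a rearrangement $(a_1,\ldots,a_5)$ with
\begin{equation}\label{ineq6}
\begin{gathered}
a_1\le a_3+a_4\le a_2+a_5,\qquad a_5\le a_2+a_3\le a_1+a_4,\\
a_2+a_4\le a_1+a_5\le d+1.
\end{gathered}
\end{equation}
In that case the polytope can be taken to be a simplex.
\end{Theorem}

\begin{Theorem}\label{seven}
Let $1\le i_1\le\cdots\le i_6\le d$. Then $(i_1,\ldots,i_6,d)\in\Ec_7$ if and only if either
\begin{equation}\label{ineq7}
i_1+i_6=i_2+i_5=i_3+i_4\le d+1,\qquad i_{k+l}\le i_k+i_l\quad(k+l\le6),
\end{equation}
or the coefficient vector of $1+t^{i_1}+\cdots+t^{i_6}$ is one of the fifteen vectors of Table \ref{exc} and $d\ge d_0$.
\end{Theorem}

By \cite{Hig1}, condition \eqref{ineq7} characterizes the $\delta$-polynomials of simplices of volume $7$. The last column of the table names a polytope of dimension $d_0$ with the given $\delta$-vector; see Section \ref{circ}.

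\begin{table}[ht]
\centering\small
\caption{The $\delta$-vectors of volume $7$ which belong to no simplex}\label{exc}
\begin{tabular}{|l|c|l||l|c|l|}
\hline
$\delta$ & $d_0$ & $\alpha;\beta$ & $\delta$ & $d_0$ & $\alpha;\beta$\\
\hline\hline
$(1,5,1)$ &2& $61;43$ & $(1,1,3,1,1)$ &5& $4111;322$\\
$(1,4,2)$ &2& $61;52$ & $(1,1,2,1,2)$ &5& $31111;52$\\
$(1,2,4)$ &3& $421;61$ & $(1,1,1,3,1)$ &6& $3211;4111$\\
$(1,2,3,1)$ &3& $511;43$ & $(1,1,1,2,2)$ &6& $22111;511$\\
$(1,1,5)$ &3& $511;61$ & $(1,1,1,1,3)$ &7& $31111;4111$\\
$(1,1,3,2)$ &4& $3211;52$ & $(1,1,1,1,2,1)$ &7& $211111;511$\\
$(1,1,2,3)$ &5& $3211;421$ & $(1,1,1,1,1,2)$ &9& $211111;31111$\\
$(1,1,1,4)$ &5& $3211;511$ & & &\\
\hline
\end{tabular}
\end{table}

One would like a theorem of this kind for every $V$. There is none for $V=8$, and we determine all volumes for which there is one. Put
\[
\Lc=\{2,3,4,5,6,7,10,11,13,14,17,19\}.
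\]

\begin{Theorem}\label{all}
Let $V\ge2$.
\begin{enumerate}
\item[(a)] $\Ec_V$ is a finite union of sets, each defined by finitely many linear inequalities and congruences with integer coefficients.
\item[(b)] $\Ec_V$ is the set of integer points of a finite union of rational polyhedra if and only if $V\in\Lc$. For $V\notin\Lc$, it is not even the set of integer points of a semialgebraic set.
\item[(c)] Every $\delta$-vector of volume $V$ is that of a simplex of the same dimension if and only if $V\in\{2,3,4,6\}$. For each other $V$, some $\delta$-polynomial of volume $V$ belongs to no simplex of any dimension.
\end{enumerate}
\end{Theorem}

The sets in (a) are built from the finite lists in (S1). We do not enumerate those lists, so for $V\ge8$ we do not write the inequalities out. When $i_1\ge2$ no list is needed, and Corollary \ref{simp} with Lemma \ref{coord} is a complete criterion for every $V$.

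\subsection{Approach: sums of fractional parts of characters}
The $\delta$-vector of a simplex counts the elements of a finite abelian group by age (see \cite{BH}). Passing to the lattice spanned by the integer points, as in \cite{HKN1,HT}, extends this to all polytopes. The ages form the points of a lattice in a polyhedral cone, and congruences can be needed only if this lattice is not saturated. We compute the relevant index by means of class numbers of cyclotomic fields.

\subsection{Structure of this paper}
Section 2 gives a formula for all $\delta$-polynomials of a given volume, and Section 3 studies the lattice of ages. Theorems \ref{six} and \ref{seven} are proved in Section 4, and Theorem \ref{all} in Section 5.

\section{A formula for the $\delta$-vectors of a given volume}

\subsection{Age functions}
Let $\TT=\RR/\ZZ$, and write $\{x\}\in[0,1)$ for the fractional part. For a finite abelian group $G$ and a character $\chi\in\widehat G=\operatorname{Hom}(G,\TT)$, let $\{\chi\}$ be the function $g\mapsto\{\chi(g)\}$. An {\em age function of length $n$} is a sum $a=\{\chi_1\}+\cdots+\{\chi_n\}$, where trivial characters are allowed.

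For any function $a$ on $G$ put $a^+(g)=a(g)+a(-g)$. If $a$ is an age function, then $a^+(g)$ counts the $j$ with $\chi_j(g)\ne0$, and
\begin{equation}\label{sub}
a(g+h)\le a(g)+a(h),\qquad a^+(kg)\le a^+(g)\quad(k\in\ZZ).
\end{equation}

Let $\Qc\subset\RR^e$ be an integral polytope of dimension $e$. Let $C(\Qc)\subset\RR^{e+1}$ be the cone over $\Qc\times\{1\}$, and let $\deg$ be the last coordinate. For $x\in\TT^{e+1}$ put
\[
\delta_{\Qc,x}(t)=(1-t)^{e+1}\sum_{y\in C(\Qc),\ y\equiv x}t^{\deg y}.
\]
A triangulation of $\Qc$ partitions $C(\Qc)$ into half-open simplicial cones. Counting the points of their fundamental parallelepipeds shows that $\delta_{\Qc,x}(t)$ is a sum of $\vol(\Qc)$ powers of $t$. The exponents are nonnegative and congruent to $\deg x$ modulo $1$.

\begin{Theorem}\label{formula}
Let $f=1+t^{i_1}+\cdots+t^{i_{V-1}}$ with positive integers $i_j$. Then $f$ is the $\delta$-polynomial of an integral polytope of dimension $d$ if and only if
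\begin{equation}\label{master}
f=\sum_{g\in G}t^{a(g)}\,\delta_{\Qc,\varphi(g)}(t),
\end{equation}
where $\Qc$ is a spanning polytope of dimension $e\le d$ which is not a lattice pyramid, $G$ is an abelian group of order $V/\vol(\Qc)$, $\varphi\colon G\to\TT^{e+1}$ is a homomorphism, and $a$ is an age function on $G$ of length $d-e$. If $\Qc$ is a simplex, then the polytope can be taken to be a simplex.
\end{Theorem}

Here a point does not count as a pyramid.

\begin{proof}
Given $\Pc$, let $L$ be the lattice generated by $(\Pc\cap\ZZ^d)\times\{1\}$ and put $G=\ZZ^{d+1}/L$. With respect to $L$, the polytope $\Pc$ is an iterated lattice pyramid over some $\Qc$ as in the statement. In suitable coordinates $L=\ZZ^{e+1}\times\ZZ^{d-e}$, the cone over $\Pc$ is $C(\Qc)\times\RR_{\ge0}^{d-e}$, and the degree is $\deg$ plus the sum of the last $d-e$ coordinates. The inclusion $G\subset\TT^{e+1}\times\TT^{d-e}$ gives $\varphi$ and $d-e$ characters $\chi_j$. Counting the points of the cone in each coset of $L$ gives \eqref{master} with $a=\sum_j\{\chi_j\}$.

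Conversely, assume \eqref{master}. The map $(\varphi,\chi_1,\ldots,\chi_{d-e})$ is injective because $f(0)=1$. Its image is $L'/L$ for a lattice $L'\supset L$. The degree is integral on $L'$ because $f$ has integer exponents. So the section of $C(\Qc)\times\RR_{\ge0}^{d-e}$ in degree $1$ is an integral polytope for $L'$, and its $\delta$-polynomial is $f$.
\end{proof}

For a simplex we may instead let the vertices generate $L$. This gives the following well-known fact \cite{BH}.

\begin{Corollary}\label{simp}
The polynomial $f$ is the $\delta$-polynomial of a simplex of dimension $d$ if and only if $f=\sum_{g\in G}t^{a(g)}$ for an age function $a$ of length $d+1$ on an abelian group $G$ of order $V$.
\end{Corollary}

\subsection{Circuits and the square}\label{circ}
Let $\alpha=(\alpha_1,\ldots,\alpha_\mu)$ and $\beta=(\beta_1,\ldots,\beta_\nu)$ be partitions of the same integer, whose $\mu+\nu$ parts have greatest common divisor $1$. Let $\Qc(\alpha;\beta)$ be the convex hull of the images of the unit vectors in the lattice $\ZZ^{\mu+\nu}/\ZZ(\alpha,-\beta)$, graded by the sum of the coordinates. It has dimension $\mu+\nu-2$.

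The $d+2$ integer points of a spanning polytope with $\delta_1=1$ satisfy a unique primitive affine relation, up to sign. Such a polytope is therefore an iterated lattice pyramid over some $\Qc(\alpha;\beta)$.

Put $[m]=1+t+\cdots+t^{m-1}$ and $[0]=0$. For $(x,y)=0$, the next lemma is a form of the zigzag formula for hypergeometric Hodge numbers; see \cite{CG,LY}.

\begin{Lemma}\label{zig}
For $(x,y)\in\RR^\mu\times\RR^\nu$ one has
\[
\delta_{\Qc(\alpha;\beta),(x,y)}(t)=\sum_{0\le s<1}t^{F(s)}[m(s)],
\]
where $F(s)=\sum_i\{x_i+s\alpha_i\}+\sum_j\{y_j-s\beta_j\}$ and $m(s)$ is the number of $i$ with $x_i+s\alpha_i\in\ZZ$. In particular, the volume is $\sum_i\alpha_i$.
\end{Lemma}

\begin{proof}
Each point of the cone has a unique representative $(x',y')\ge0$ with $\min_ix_i'=0$. It lies in the given coset if and only if $(x',y')\equiv(x+s\alpha,y-s\beta)$ modulo $\ZZ^{\mu+\nu}$ for some $s\in[0,1)$. This $s$ is unique because $(\alpha,-\beta)$ is primitive. The nonnegative vectors in the class of $s$ have generating function $t^{F(s)}/(1-t)^{\mu+\nu}$. Those with all $x_i'>0$ have generating function $t^{F(s)+m(s)}/(1-t)^{\mu+\nu}$. Subtract, and multiply by $(1-t)^{\mu+\nu-1}$.
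\end{proof}

For the square $\square=[0,1]^2$, let $x=(z_1,z_2,h)\in[0,1)^3$, and let $r$ be the number of $i$ with $z_i>h$. The coset of $x$ has $n^r(n+1)^{2-r}$ points of the cone in degree $h+n$. Hence
\begin{equation}\label{square}
\delta_{\square,x}(t)=t^h(1+t),\quad 2t^{h+1},\quad t^{h+1}(1+t)\qquad\text{for }r=0,1,2.
\end{equation}

\section{The lattice of age functions}

Let $W_G$, $K_G$ and $B_G$ be the real vector space, the convex cone and the group generated by the functions $\{\chi\}$. Put
\[
A_G=B_G\cap\ZZ^G,\qquad \bar A_G=W_G\cap\ZZ^G,\qquad \iota(G)=[\bar A_G:A_G].
\]
For a subgroup $C\subset\widehat G$, let $C^\perp\subset G$ be its annihilator. Let $((x))=\{x\}-\frac12$ for $x\notin\ZZ$ and $((x))=0$ for $x\in\ZZ$.

\subsection{Coordinates}
Let $a=\sum_{\chi\ne0}n_\chi\{\chi\}$ with real $n_\chi$. Put $x_\chi=n_\chi-n_{-\chi}$, and $N_C=\sum_{\langle\chi\rangle=C}n_\chi$ for each cyclic subgroup $C\ne0$ of $\widehat G$. Then
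\begin{equation}\label{evenodd}
a^+=\sum_CN_C\one_{G\setminus C^\perp},\qquad
\frac{a(g)-a(-g)}2=\sum_{\chi\in\widehat G/\pm}x_\chi((\chi(g))).
\end{equation}
The independence argument in the next lemma is the classical one behind the terminal lemma \cite{MS}.

\begin{Lemma}\label{coord}
The numbers $x_\chi$ and $N_C$ are determined by $a$. The space $W_G$ consists of all functions $a$ such that $a(0)=0$ and $a^+(g)$ depends only on $\langle g\rangle$. Moreover, with sums over the generators of $C$ up to sign:
\begin{enumerate}
\item $a\in K_G$ if and only if $N_C\ge\sum|x_\chi|$ for all $C$;
\item $a\in B_G$ if and only if all $x_\chi$ and $N_C$ are integers and $N_C\equiv\sum x_\chi\pmod2$ whenever $|C|>2$;
\item $a$ is an age function of length $n$ if and only if $a\in B_G\cap K_G$ and $N(a):=\sum_CN_C\le n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $a=0$, and expand \eqref{evenodd} in the functions $e_\chi=\exp(2\pi i\chi)$. We have $\one_{C^\perp}=|C|^{-1}\sum_{\chi\in C}e_\chi$. If $C=\langle\chi\rangle$ were maximal with $N_C\ne0$, the coefficient of $e_\chi$ would be nonzero. So all $N_C$ vanish.

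For $\chi$ of order $n$ we have $((\chi))=\frac i{2n}\sum_{j=1}^{n-1}\cot(\pi j/n)e_{j\chi}$. If $\langle\chi\rangle$ is maximal with $x_\chi\ne0$, then the coefficients of the $e_{v\chi}$ give
\[
\sum_{u\in(\ZZ/n)^\times}x_{u\chi}\cot(\pi vu^{-1}/n)=0\qquad\text{for all }v\in(\ZZ/n)^\times .
\]
For every odd Dirichlet character $\psi$ modulo $n$ one has $\sum_v\psi(v)\cot(\pi v/n)=\frac{2n}\pi L(1,\psi)\ne0$. Hence $\sum_u\psi(u)x_{u\chi}=0$ for all odd $\psi$. Since $u\mapsto x_{u\chi}$ is odd, it vanishes, a contradiction.

Thus $\dim W_G$ is the number of pairs $\{\chi,-\chi\}$ with $2\chi\ne0$ plus the number of nonzero cyclic subgroups. As $G\cong\widehat G$, this is the dimension of the space described in the lemma, which contains $W_G$.

The conditions in (1)--(3) are clearly necessary. Conversely, for $|C|=2$ take $n_\chi=N_C$. For $|C|>2$ take $n_\chi=\max(x_\chi,0)$ for all generators, and then add $\frac12(N_C-\sum|x_\chi|)$ to $n_\chi$ and $n_{-\chi}$ for one generator $\chi$. These coefficients are nonnegative under (1) and integral under (2).
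\end{proof}

\subsection{The index $\iota(G)$}
Let $h_n^-$ be the relative class number of the $n$th cyclotomic field. For an odd prime $p$ and a prime $q\ne p$, put $E_p(q)=\prod_\psi|q-\psi(q)|$, where $\psi$ runs over the odd Dirichlet characters modulo $p$. The determinant for $\ZZ/p$ below is a variant of Maillet's determinant \cite{CO}.

\begin{Proposition}\label{index}
One has $\iota(G)=1$ if $|G|\in\{1,2,4\}$. For distinct odd primes $p$ and $q$,
\begin{gather*}
\iota(\ZZ/p)=h_p^-,\qquad \iota(\ZZ/2p)=\frac{(h_p^-)^2E_p(2)}p,\\
\iota(\ZZ/pq)=\frac{h_p^-h_q^-h_{pq}^-E_p(q)E_q(p)}{2pq}.
\end{gather*}
\end{Proposition}

\begin{proof}
Let $c_2$ and $c$ be the numbers of cyclic subgroups of $G$ of order $2$ and of order greater than $2$. As coordinates on $W_G$ use the values of the two left-hand sides of \eqref{evenodd}, one for each nonzero cyclic subgroup and one for each pair $\{g,-g\}$ with $2g\ne0$. In these coordinates $\bar A_G$ has covolume $2^{c_2}$. By Lemma \ref{coord}(2), $B_G$ has covolume $2^cD^+D^-$, where $D^+$ and $D^-$ are the absolute determinants of the two linear systems in \eqref{evenodd}. Reduction modulo $\ZZ$ maps $B_G$ onto $\widehat G$ with kernel $A_G$. Therefore
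\begin{equation}\label{iota}
\iota(G)=|G|\,2^{c-c_2}D^+D^- .
\end{equation}

Let $G$ be cyclic. A subgroup $Z$ lies in $C^\perp$ if and only if $|Z|$ divides $|G|/|C|$. With the zero subgroups included, the incidence matrix of this relation is unitriangular after reordering. Subtracting its row of ones from the other rows shows that $D^+=1$. For $\ZZ/2$, $\ZZ/4$ and $(\ZZ/2)^2$, the pair $(D^+,D^-)$ is $(1,1)$, $(1,\frac14)$ and $(2,1)$, so $\iota(G)=1$.

For $G=\ZZ/n$, the number $D^-$ is the absolute determinant of the operator $Tx(k)=\frac12\sum_j((jk/n))x(j)$ on odd functions. Under the action of $(\ZZ/n)^\times$, the operator $T$ maps the $\psi$-eigenspace to the $\bar\psi$-eigenspace. Let $b_\psi=B_{1,\psi}/2$ be half the generalized Bernoulli number of the primitive character attached to $\psi$. If $\psi$ is primitive modulo $n$, its eigenspace is a line and $T\psi=b_\psi\bar\psi$.

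Let $n=pq$, where $q=2$ is allowed, and let $\psi$ have conductor $p$. After an automorphism of $G$ we may use the pairing $jk/p+j'k'/q$ on $\ZZ/p\times\ZZ/q$. The eigenspace has the basis $v_0=\psi(j)\one_{j'=0}$, $v_1=\psi(j)\one_{j'\ne0}$. The identity $\sum_{j'\bmod q}((x+j'/q))=((qx))$ gives
\[
Tv_0=b_\psi(\bar v_0+\bar v_1),\qquad T(v_0+v_1)=b_\psi\big(q\bar v_0+\bar\psi(q)\bar v_1\big).
\]
So this eigenspace contributes $|b_\psi|^2|q-\psi(q)|$ to $D^-$.

The class number formula \cite[Theorem 4.17 and Corollary 4.13]{Was} says that the product of $|b_\psi|$ over the odd characters modulo $p$ is $h_p^-/2p$. Over the odd characters modulo an odd $pq$ it is $h_{pq}^-/4pq$. Hence, for $n=p$, $2p$ and $pq$, the number $D^-$ equals
\[
\frac{h_p^-}{2p},\qquad\Big(\frac{h_p^-}{2p}\Big)^2E_p(2),\qquad\frac{h_p^-}{2p}\cdot\frac{h_q^-}{2q}\cdot\frac{h_{pq}^-}{4pq}\,E_p(q)E_q(p).
\]
In these cases $c-c_2=1,1,3$, and \eqref{iota} finishes the proof.
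\end{proof}

\begin{Corollary}\label{which}
One has $\iota(G)=1$ if $|G|\in\Lc$. One has $\iota(\ZZ/n)>1$ if $n$ is a prime $\ge23$, if $n\in\{22,26,34,38\}$, or if $n$ is a product of two distinct odd primes.
\end{Corollary}

\begin{proof}
By the theorem of Uchida and Montgomery, $h_p^-=1$ if and only if $p\le19$; see \cite{Uch} and \cite[Chapter 11]{Was}. For $p=3,5,7,11,13,17,19$, the number $E_p(2)$ equals $2+1$, $2^2+1$, $2^3-1$, $2^5+1$, $2^6+1$, $(2^4+1)^2$, $2^9+1$. So $E_p(2)/p=1,1,1,3,5,17,27$. Next, $E_3(5)E_5(3)=60>30$. For odd primes $p<q$ with $q\ge7$, we have $E_p(q)E_q(p)\ge(q-1)(p-1)^3>2pq$.
\end{proof}

\section{The classification of the possible $\delta$-vectors with $\sum_{i=0}^d\delta_i=6$ and $7$}

\subsection{Simplices of volume $6$}\label{s6}
The linear system $a_k=\sum_{j=1}^5n_j\{jk/6\}$, $1\le k\le5$, has the unique solution
\begin{gather*}
n_1=a_3+a_4-a_1,\quad n_2=a_2+a_5-a_3-a_4,\quad n_3=a_1+a_5-a_2-a_4,\\
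n_4=a_1+a_4-a_2-a_3,\quad n_5=a_2+a_3-a_5 ,
\end{gather*}
and $\sum_jn_j=a_1+a_5$. By Corollary \ref{simp}, condition \eqref{ineq6} characterizes the $\delta$-polynomials of simplices of volume $6$ and dimension $d$.

\subsection{Spanning polytopes of volume $6$ and $7$}

\begin{Lemma}\label{span}
A spanning polytope $\Pc$ of volume $6$ satisfies the condition of Theorem \ref{six}. One of volume $7$ satisfies the condition of Theorem \ref{seven}.
\end{Lemma}

\begin{proof}
We will reduce every case to Table \ref{exc} or to one of the following two lists. In volume $6$, Table \ref{t6} gives thirteen vectors, each with a rearrangement that satisfies \eqref{ineq6} for $d\ge d_0$. In volume $7$, the vectors
\begin{equation}\label{sym}
\begin{gathered}
(1,6),\quad(1,3,3),\quad(1,2,2,2),\quad(1,1,4,1),\\
(1,1,2,2,1),\quad(1,1,1,2,1,1),\quad(1,1,1,1,1,1,1)
\end{gathered}
\end{equation}
satisfy \eqref{ineq7} for every $d\ge i_6$.

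\begin{table}[ht]
\centering\small
\caption{Solutions of \eqref{ineq6}}\label{t6}
\begin{tabular}{|l|c|c||l|c|c|}
\hline
$\delta$ & $d_0$ & $a_1\cdots a_5$ & $\delta$ & $d_0$ & $a_1\cdots a_5$\\
\hline\hline
$(1,5)$ &1& 11111 & $(1,1,2,2)$ &4& 22133\\
$(1,4,1)$ &2& 11112 & $(1,1,1,3)$ &5& 32133\\
$(1,3,2)$ &2& 11122 & $(1,1,2,1,1)$ &4& 12234\\
$(1,2,3)$ &3& 21212 & $(1,1,1,2,1)$ &5& 23134\\
$(1,2,2,1)$ &3& 11223 & $(1,1,1,1,2)$ &7& 41324\\
$(1,1,4)$ &3& 22122 & $(1,1,1,1,1,1)$ &5& 12345\\
$(1,1,3,1)$ &4& 21223 & & &\\
\hline
\end{tabular}
\end{table}

Since $\Pc$ is spanning, $\delta_1\ge1$. Suppose that $\delta_1\ge2$. By (S2), the $\delta$-vector is one of the first five in Table \ref{t6}, the first four in Table \ref{exc}, or the first three in \eqref{sym}. The required bounds on $d$ follow from $d\ge\deg\delta_\Pc(t)$ and $\delta_d\le\delta_1$.

Suppose that $\delta_1=1$. Then $\Pc$ is an iterated pyramid over some $\Qc=\Qc(\alpha;\beta)$ with $\mu\ge\nu$, and $d\ge e=\mu+\nu-2$. If $\nu=1$, then $\Pc$ is a simplex, and Section \ref{s6} or \cite{Hig1} applies. So let $\nu\ge2$. Then all integer points of $\Qc$ are vertices, and $\delta_e=0$.

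Let $\mu\le3$, so that $e\le4$. If $e\le3$, then $e=3$ and $\delta=(1,1,V-2)$. If $e=4$, Hibi's inequality also allows $(1,1,V-3,1)$ and $(1,1,V-4,2)$, and nothing else. All of these are in our lists with the right bounds on $d$.

Let $\mu\ge4$. By Lemma \ref{zig},
\[
\delta_\Pc(t)=[\mu]+\sum_{0<s<1}t^{F(s)}[m(s)],\qquad F(s)=\sum_i\{s\alpha_i\}+\sum_j\{-s\beta_j\}.
\]
Let $o$ be the number of odd parts of $\beta$, and $r_i$ the number of its parts congruent to $i$ modulo $3$. The value $F(\frac12)$ depends on $\beta$ only through $o$, and $F(\frac13)$ and $F(\frac23)$ only through $(r_1,r_2)$. Table \ref{tc} runs through all $\alpha$ with $\mu\ge4$ and all $\beta$ with $2\le\nu\le\mu$, omitting the cases that give $\delta_1\ge2$. It records the exponents of $\delta_\Pc(t)-[\mu]$. The subscript is the lower bound for $d\ge\mu+\nu-2$ that comes from $\nu$ itself or from $\nu\ge\max(2,o,r_1+r_2)$. For example, the entry $24_5$ for $\alpha=31111$ means that $\delta_\Pc(t)=[5]+t^2+t^4$ and $d\ge5$.

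\begin{table}[ht]
\centering\small
\caption{The exponents of $\delta_\Pc(t)-[\mu]$ when $\mu\ge4$}\label{tc}
\begin{tabular}{|l|l|l|}
\hline
$\alpha$ & $\beta$ & exponents\\
\hline\hline
111111 & any & none\\
21111 & $o=0,2,4$ & $2_5,\ 3_5,\ 4_7$\\
2211 & $o=2,4$ & $23_4,\ 34_6$\\
3111 & $(r_1,r_2)=(1,1),(3,0),(0,3),(2,2)$ & $23_4,\ 33_5,\ 24_5,\ 34_6$\\
\hline\hline
1111111 & any & none\\
211111 & $o=1,3,5$ & $3_6,\ 4_7,\ 5_9$\\
22111 & $o=1,3,5$ & $23_5,\ 34_6,\ 45_8$\\
2221 & $o=3$ & $234_5$\\
\hline
31111 & $(r_1,r_2)=(1,0),(0,2),(2,1)$ & $23_5,\ 24_5,\ 34_6$\\
 & $(r_1,r_2)=(4,0),(1,3),(3,2)$ & $44_7,\ 35_7,\ 45_8$\\
\hline
3211 & 61, 52, 43 & $222_4,\ 223_4,\ 222_4$\\
 & 511, 421, 331, 322 & $333_5,\ 233_5,\ 223_5,\ 223_5$\\
 & 4111, 3211, 2221 & $334_6,\ 333_6,\ 234_6$\\
\hline
4111 & 61, 52 & $223_4,\ 223_4$\\
 & 511, 421, 331, 322 & $333_5,\ 223_5,\ 234_5,\ 224_5$\\
 & 4111, 3211, 2221 & $333_6,\ 334_6,\ 234_6$\\
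\hline
\end{tabular}
\end{table}

Every entry of volume $6$ gives a vector of Table \ref{t6} with $d\ge d_0$. Every entry of volume $7$ gives a vector of \eqref{sym}, or one of Table \ref{exc} with $d\ge d_0$.
\end{proof}

\subsection{Proofs of the two classifications}

\begin{proof}[Proof of Theorem \ref{seven}]
Condition \eqref{ineq7} is sufficient by \cite{Hig1}. Lemma \ref{zig} gives the $\delta$-vectors of the polytopes named in Table \ref{exc}, and pyramids over them cover all $d\ge d_0$. Conversely, in Theorem \ref{formula} either $\Qc$ is a point or $G=0$ (this dichotomy is due to \cite{Tsu}). In the first case we have a simplex, and \eqref{ineq7} holds by \cite{Hig1}. In the second case Lemma \ref{span} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
By Section \ref{s6}, it suffices to show that a polynomial $f$ of the form \eqref{master} with $V=6$ belongs to a simplex of dimension $d$. This is clear if $\Qc$ is a simplex, and Lemma \ref{span} covers $\vol(\Qc)=6$. By (S2), in the remaining cases $\delta_\Qc(t)$ is $1+t$, $1+2t$ or $1+t+t^2$.

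(1) Assume $\delta_\Qc(t)=1+t$. Since $\Qc$ is not a simplex, it is $\Qc(11;11)=\square$, and $G=\ZZ/3$. After changing the generator, the last coordinate of $\varphi(1)$ is $0$ or $\frac13$. By \eqref{square}, the pair $(\delta_{\square,\varphi(1)},\delta_{\square,\varphi(2)})$ is one of the following six.
\[
\begin{array}{ll|c}
\delta_{\square,\varphi(1)}&\delta_{\square,\varphi(2)}&(c_1,c_2,c_3)\\ \hline
1+t&1+t&(0,0,0)\\
2t&2t&(1,2,0)\\
t(1+t)&t(1+t)&(1,1,1)\\
t^{1/3}(1+t)&t^{2/3}(1+t)&(0,0,1)\\
2t^{4/3}&t^{2/3}(1+t)&(0,2,2)\\
t^{4/3}(1+t)&t^{2/3}(1+t)&(1,1,2)
\end{array}
\]
With the triple in the last column, define an age function on $\ZZ/2\times\ZZ/3$ by
\[
b(j,k)=\{j/2+c_1k/3\}+\{j/2+c_2k/3\}+\{c_3k/3\}.
\]
In each row $\delta_{\square,\varphi(k)}=t^{b(0,k)}+t^{b(1,k)}$ for all $k$. So $f$ comes from the age function $b(j,k)+a(k)$, which has length $d+1$, and Corollary \ref{simp} applies.

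(2) Assume $\delta_\Qc(t)=1+2t$, so $G=\ZZ/2$. A polytope whose $\delta$-polynomial has degree one and whose volume is not $4$ is a Lawrence prism \cite[Theorem 2.5]{BN}. This means that in suitable lattice coordinates
\[
C(\Qc)=\Big\{(u_1,\ldots,u_e,z):u_j\ge0,\ 0\le z\le\sum b_ju_j\Big\},\qquad\deg=\sum u_j,
\]
with integers $b_j\ge0$ and $\sum b_j=3$. Write $\varphi(1)=(u,z)$ with entries in $\{0,\frac12\}$, and put $c=\lfloor\sum b_ju_j-z\rfloor+1\in\{0,1,2\}$. For $n\in\ZZ_{\ge0}^e$, the coset has $c+\sum b_jn_j$ points of the cone above $u+n$. Hence
\[
f=1+2t+t^k\big(c+(3-c)t\big),\qquad k=\sum u_j+a(1)\le d/2 .
\]
If $2k=d$, then all $u_j=\frac12$, and so $c=2$. Thus for $c=2,1,0$ respectively, \eqref{ineq6} is satisfied by
\[
(k,1,k,1,k+1),\qquad(k+1,1,k,1,k+1),\qquad(k+1,1,k+1,1,k+1).
\]

(3) Assume $\delta_\Qc(t)=1+t+t^2$, so $G=\ZZ/2$. The polytopes $\Qc(21;3)$ and $\Qc(21;21)$ have $\delta$-polynomial $1+2t$. Therefore $\Qc=\Qc(111;\beta)$ and $e=\nu+1$. Represent $\varphi(1)$ by $(x,y)$ with entries in $\{0,\frac12\}$. After adding $\frac12(\alpha,-\beta)$ if necessary and permuting coordinates, $x$ is $(0,0,0)$ or $(0,0,\frac12)$. Let $w$ and $w'$ be the numbers of nonintegral entries of $y$ and $y-\beta/2$. Note that $2a(1)\le d-\nu-1$.

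If $x=0$, Lemma \ref{zig} gives $f=[3](1+t^k)$ with $2k=w+2a(1)\le d-1$. Then $(k,1,k+1,2,k+2)$ satisfies \eqref{ineq6}.

Otherwise $f=[3]+t^k+t^{k+1}+t^l$, where $2k=1+w+2a(1)$ and $2l=2+w'+2a(1)$. Since $\beta$ has one or three odd parts, $w+w'\le2\nu-1$ and $|w-w'|\le3$. Hence $k+l\le d$ and $-1\le l-k\le2$. Now \eqref{ineq6} is satisfied by $(l,1,k,2,k+1)$ if $l\le k+1$, and by $(k,1,k+1,2,k+2)$ if $l=k+2$.
\end{proof}

\section{The possible $\delta$-vectors of an arbitrary volume}

\subsection{Inequalities and congruences}

\begin{proof}[Proof of Theorem \ref{all}(a) and of the ``if'' part of (b)]
By (S1), only finitely many triples $(\Qc,G,\varphi)$ occur in Theorem \ref{formula}. Fix one, and write $\delta_{\Qc,\varphi(g)}=\sum_jt^{\gamma_{g,j}}$ with rational $\gamma_{g,j}$. Fix also a bijection between the numbers $a(g)+\gamma_{g,j}$ and the exponents $0,i_1,\ldots,i_{V-1}$. Then $a$ is a rational affine function of the exponents, which are subject to some linear equations.

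By Lemma \ref{coord}(3), the remaining conditions are $a\in K_G$, $N(a)\le d-e$ and $a\in B_G$. The first two define a rational polyhedron, and the third is a system of congruences. This proves (a).

Consider the character $\chi=-\deg\circ\,\varphi$. If the exponents are integers and $a\in K_G$, then $a-\{\chi\}\in\bar A_G$. If $V\in\Lc$, then $|G|\in\Lc\cup\{1\}$, so $\bar A_G=A_G$ by Corollary \ref{which}. Hence the condition $a\in B_G$ holds automatically.
\end{proof}

\subsection{Volumes which require congruences}
A {\em hole of volume $V$} is a polynomial $\sum_{g\in G}t^{a(g)}$ which is not the $\delta$-polynomial of any simplex, where $|G|=V$, $a\in\bar A_G\cap K_G$, and $a(g)>0$ for $g\ne0$.

\begin{Lemma}\label{ray}
If there is a hole of volume $V$, then $\Ec_V$ is not the set of integer points of a semialgebraic set.
\end{Lemma}

\begin{proof}
Let $f=\sum_gt^{a(g)}=1+t^{i_1}+\cdots+t^{i_{V-1}}$ be a hole, with sorted exponents. Choose an integer $D\ge N(a)$, and put $v=(i_1,\ldots,i_{V-1},D)$. Let $m$ be a common multiple of the numbers $\iota(G')$ with $|G'|=V$. If $k$ is a positive multiple of $m$, then $ka\in A_G\cap K_G$, so $kv\in\Ec_V$.

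Let $k>1$ with $k\equiv1\pmod m$, and suppose that $kv\in\Ec_V$. Since $f(t^k)$ has no linear term, it belongs to a simplex. So $f=\sum_{g\in G'}t^{a'(g)}$ with $ka'\in A_{G'}\cap K_{G'}$ and $a'\in\bar A_{G'}$. Then $(k-1)a'\in A_{G'}$, and hence $a'\in A_{G'}\cap K_{G'}$. This is impossible because $f$ is a hole.

Thus membership of $kv$ in $\Ec_V$ changes infinitely often as $k$ grows. Membership in a semialgebraic set is eventually constant along a ray.
\end{proof}

The subgroup argument in the next lemma appears in \cite{Hig2}.

\begin{Lemma}\label{mult}
Suppose that $m$ divides $V$. If there is a hole of volume $m$, then there is one of volume $V$. The same holds for $\delta$-polynomials which belong to no simplex.
\end{Lemma}

\begin{proof}
Let $f$ be the given polynomial, $\ell=V/m$ and $M>2\deg f$. Put $\tilde f=f\cdot(1+(\ell-1)t^M)$. The function $M\one_{h\ne0}$ on $\ZZ/\ell$ is an age function, namely $M(\{\chi\}+\{-\chi\})$ for a faithful $\chi$. Replacing $G$ by $G\times\ZZ/\ell$ shows that $\tilde f$ has the required form. If $\tilde f$ came from an age function, then by \eqref{sub} the elements of age at most $\deg f$ would form a subgroup. The restriction to this subgroup would realize $f$ by a simplex.
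\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{all}(b)]
Every $V\notin\Lc$ is divisible by $8$, by $p^2$ or $4p$ for an odd prime $p$, or by one of the numbers $n$ in the second sentence of Corollary \ref{which}. By Lemmas \ref{ray} and \ref{mult}, it suffices to find a hole of each of these volumes. In each case $a'$ denotes a hypothetical age function that realizes our polynomial.

(1) {\em Volume $8$.} Let $G=(\ZZ/2)^3$, $0\ne z\in G$ and $k\ge2$. Put $n_\chi=(k+1)/2$ if $\chi(z)\ne0$, and $n_\chi=(k-1)/2$ for the other nonzero $\chi$. Then $\sum n_\chi\{\chi\}$ lies in $\bar A_G\cap K_G$ and gives $f=1+6t^k+t^{k+1}$. We claim that $f$ is a hole if $k$ is even.

On $(\ZZ/2)^3$, each nonzero character contributes $2$ to $\sum_ga'(g)$, whereas $7k+1$ is odd. On $\ZZ/8$, some generator has $a'^+=2k$, while the element of age $k+1$ has $a'^+>2k$. This contradicts \eqref{sub}. On $\ZZ/2\times\ZZ/4$, every age function satisfies
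\[
a'^+(1,0)+a'^+(1,2)+3a'^+(0,2)\le2a'^+(0,1)+2a'^+(1,1).
\]
Indeed, a character of order $4$ contributes $4$ to both sides, and one of order $2$ contributes at most $2$ to the left and at least $2$ to the right. This gives $10k\le8k+2$, which is false.

(2) {\em Volume $p^2$.} Let $G=(\ZZ/p)^2$, fix a subgroup $Z$ of order $p$, and put
\[
a=\frac{p+1}p\sum_{|Z'|=p}\one_{G\setminus Z'}-\one_{G\setminus Z}.
\]
Each $\one_{G\setminus Z'}$ has the form $\{\chi\}+\{-\chi\}$, so $a\in\bar A_G\cap K_G$. It gives $f=1+(p^2-p)t^p+(p-1)t^{p+1}$.

On $(\ZZ/p)^2$, the sum $\sum_ga'(g)$ is divisible by $p$, whereas the exponents of $f$ add up to $-1$ modulo $p$. On $\ZZ/p^2$, by \eqref{sub} each of the $p(p-1)/2$ pairs $\{g,-g\}$ of generators has $a'^+\ge2p+1$. So each pair contains an element of age $p+1$, but there are only $p-1$ of these.

(3) {\em Volume $4p$.} Let $G=H\times\ZZ/p$ with $H=(\ZZ/2)^2$, and put $\sigma(a)=\sum_{g\notin H}a(g)$. For $\chi\ne0$, the number $\sigma(\{\chi\})$ is $p-1$ or $2(p-1)$. So $p-1$ divides $\sigma$ on $A_G$. By Lemma \ref{coord}, $\bar A_G$ contains the indicator function of $\{(0,x):1\le x<p/2\}$, for which $\sigma=(p-1)/2$.

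Let $U$ be the set of interior points $a$ of $K_G$ with $\min_{G\setminus H}a>2\max_Ha$. It is an open cone in $W_G$. It is nonempty, because we may add a large multiple of $\one_{G\setminus H}\in K_G$ to any interior point. By Lemma \ref{coord}, $\dim W_G=2p+5$ and $\dim W_{\ZZ/4p}=2p+4$. So the rearrangements of functions in $W_{\ZZ/4p}$ that lie in $W_G$ are contained in finitely many proper subspaces. Every coset of $A_G$ meets every nonempty open cone. We can therefore choose $a\in U\cap\bar A_G$ outside these subspaces, with $\sigma(a)$ not divisible by $p-1$.

Then $a'$ cannot be defined on $\ZZ/4p$, so it is defined on $G$. By \eqref{sub}, the four elements of smallest age form a subgroup, which must be $H$. Thus $\sigma(a')=\sigma(a)$, a contradiction.

(4) {\em Volume $n$ as in Corollary \ref{which}.} Every abelian group of order $n$ is isomorphic to $G=\ZZ/n$. For $2g\ne0$ put $\varepsilon_g=\one_{\{g\}}-\one_{\{-g\}}$.

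We first show that $A_G$ and the $\varepsilon_g$ generate $\bar A_G$. Let $a\in\bar A_G$. Since $D^+=1$, there is $b\in B_G$ with $b^+=a^+$. The character $\chi=b\bmod\ZZ$ vanishes on the element of order $2$, if there is one, and so has odd order. Hence $b'=b+\{\chi\}-\{2\chi\}$ lies in $A_G$ and has $b'^+=a^+$. Then $a-b'$ is an odd integral function, as required. Since $\iota(G)>1$, we may fix $g$ with $\varepsilon_g\notin A_G$.

If $n$ is prime, put $a_0=\one_{G\setminus0}$. If $n=pq$ with primes $p<q$, then $q\ge5$, and we put
\[
a_0=\one_{G\setminus0}+4\cdot\one_{G\setminus G_q}+\one_{G\setminus G_p},
\]
where $G_p$ and $G_q$ are the subgroups of orders $p$ and $q$. This function takes the values $2,5,6$ on the elements of order $q,p,pq$. We have $\one_{G\setminus C^\perp}=\{\chi\}+\{-\chi\}$ for every generator $\chi$ of $C$. So in both cases $a_0$ lies in $A_G$ and in the interior of $K_G$. For large $M$, therefore, $a=Ma_0+\varepsilon_g\in\bar A_G\cap K_G$.

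Suppose that the age function $a'$ is a rearrangement of $a$. We claim that $|a'-Ma_0|\le1$ everywhere. This is clear if $n$ is prime, so let $n=pq$. By \eqref{sub}, the $q$ elements of age at most $2M+1$ form the subgroup $G_q$. Among the others, only $p-1$ have age near $5M$. There are $(p-1)(q-1)/2>p-1$ pairs $\{h,-h\}$ of generators, so one of them has $a'^+\ge12M-2$. As $a'^+$ is constant on the generators, they all have age near $6M$. The claim follows.

Consequently $a'-Ma_0$ takes each of the values $1$ and $-1$ once, at elements of the same order as $g$, and vanishes elsewhere. The function $(a'-Ma_0)^+$ is constant on the elements of this order and has sum $0$. Hence $a'-Ma_0=\varepsilon_{g'}$ with $g'$ of the same order as $g$. Thus $\varepsilon_{g'}\in A_G$, and an automorphism of $G$ gives $\varepsilon_g\in A_G$, a contradiction.
\end{proof}

\subsection{Volumes for which simplices suffice}

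\begin{proof}[Proof of Theorem \ref{all}(c)]
For $V\in\{2,3,4,6\}$, use \cite[Remark 5.3]{HHL} and Theorem \ref{six}. Every other $V$ is divisible by a prime $p\ge5$, or by $8$, $9$ or $12$. By Lemma \ref{mult}, it suffices to treat these volumes.

(1) For $p\ge5$, the polytope $\Qc(p-2,1,1;p-1,1)$ has $\delta$-polynomial $1+t+(p-2)t^2$ by Lemma \ref{zig}. An age function on $\ZZ/p$ with these values would have $a^+=3$ on one pair and $a^+=4$ on another. This contradicts \eqref{sub}.

(2) The polygon $\Qc(8,1;5,4)$ has $\delta$-polynomial $1+6t+2t^2$. On $(\ZZ/3)^2$ the sum of all ages is divisible by $3$, so it is not $10$. On $\ZZ/9$, each of the three pairs of generators would contain an element of age $2$, but there are only two such elements.

(3) Let $V=2n$ with $n\in\{4,6\}$. In Theorem \ref{formula} take $\Qc=\square$, $G=\ZZ/n$, $\varphi(k)=(k/2,0,-k/n)$ and the age function $(2n+1)\{k/n\}$. By \eqref{square}, we obtain the $\delta$-polynomial
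\[
f=1+t+t^3+t^4+\cdots+t^{2n-2}+2t^{2n}.
\]
Suppose that $f$ comes from an age function $a=\sum\{\chi_j\}$ on a group $G'$ of order $2n$. Let $g$ be the element of age $1$. No element has age $2$, so $2g=0$ by \eqref{sub}. Hence exactly two of the characters, say $\chi_1$ and $\chi_2$, are nonzero at $g$.

Call a coset $\{x,x+g\}$ {\em flat} if exactly one of $\{\chi_1(x)\}$ and $\{\chi_2(x)\}$ is at least $\frac12$. The two ages in a flat coset are equal, and in any other coset they differ by $1$. So the cosets have ages $(0,1),(3,4),\ldots,(2n-3,2n-2),(2n,2n)$, and exactly one coset $X$ is flat.

Put $\bar G=G'/\langle g\rangle$. If $\bar G\cong(\ZZ/2)^2$, the flat cosets are those on which the character $\chi_1-\chi_2$ of $\bar G$ equals $\frac12$. Their number is even, so $\bar G$ must be cyclic.

The function $b(Y)=\sum_{y\in Y}a(y)-1$ is an age function on $\bar G$. It is given by $2\chi_1$, $2\chi_2$ and two copies of each other $\chi_j$. Its nonzero values are $6,10,\ldots,4n-6$ and $b(X)=4n-1$. If $X$ is not a generator, then $b^+(X)\le(4n-6)+(4n-10)$ by \eqref{sub}. This fails if $X$ has order $2$. It also fails if $n=6$ and $X$ has order $3$, since then $b(X)\le2b(-X)$ and $b^+(X)\ge\frac32\cdot23>32$. So $X$ generates $\bar G$.

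In particular $-X\ne X$, so $-X$ is not flat. This forces $\chi_1$ or $\chi_2$ to take the values $0$ and $\frac12$ on $X$. Say $\chi_1(x)=0$ with $x\in X$. Then $\langle x\rangle$ maps isomorphically onto $\bar G$, and $kX$ is flat if and only if $\{k\chi_2(x)\}\ge\frac12$. If $m>1$ is the order of $\chi_2(x)$, this gives $(n/m)\lfloor m/2\rfloor\ge n/3>1$ flat cosets, a contradiction.
\end{proof}

\begin{Examples}{\em
(a) For $k\ge2$, the polynomial $1+6t^k+t^{k+1}$ is a $\delta$-polynomial if and only if $k$ is odd. This follows from the case of volume $8$ above, since the $n_\chi$ there are integers for odd $k$.

(b) Let $p$ be an odd prime and $k\ge3$. The polynomial
\[
1+t^{k-1}+(p-3)t^k+t^{k+1}
\]
is a $\delta$-polynomial for all large $k$ if $p\le19$, and for no $k$ if $p\ge23$. Indeed, an age function for it has the form $k\one_{G\setminus0}+\varepsilon_g$, and $\varepsilon_g\in A_G$ if and only if $h_p^-=1$.

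(c) Let $p$ be an odd prime. Given positive integers $a_1,\ldots,a_{p-1}$ with $a_k+a_{p-k}=N$ for all $k$, put
\[
x_j=\frac2{p-1}\sum_{\psi\text{ odd}}\frac{\psi(j)}{B_{1,\psi}}\sum_{k=1}^{p-1}\psi(k)a_k\qquad(1\le j<p/2).
\]
These are the coordinates of Lemma \ref{coord}, because $\sum_k\psi(k)\{jk/p\}=\bar\psi(j)B_{1,\psi}$. So the $\delta$-polynomials of simplices of volume $p$ and dimension $d$ are exactly the polynomials $1+\sum_kt^{a_k}$ for which $N\le d+1$, the $x_j$ are integers, and $N-\sum|x_j|$ is even and nonnegative. For $p\le19$ this reduces to $\sum|x_j|\le N\le d+1$.
}\end{Examples}

\end{document}
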